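\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\Ph}{\mathcal P}
\newcommand{\Ind}{\operatorname{Ind}}

\title{An algebraic $K$-theory approach to strictly local projectors\\ without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
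We show that a free-fermion insulator with a strictly local Fermi projector has trivial strong invariant, in each of the ten Altland--Zirnbauer classes and in every dimension $d\geq 2$. No periodicity or homogeneity is assumed. This confirms an expectation of Sathe, Harper and Roy. We also allow an arbitrary finite group of spatial symmetries, and determine exactly which phases have a strictly local representative: they are those carried by a symmetric union of rays.
\end{abstract}

\tableofcontents

\section{Introduction}
This article concerns the topological phases which can be realized with zero correlation length. For free fermions this means that the Fermi projector $P$ is \emph{strictly local}: its matrix elements vanish beyond a fixed distance. Equivalently, $h=1-2P$ is a Hamiltonian of finite range with $h^2=1$, and we call such a Hamiltonian \emph{flat}. In dimension one, the dimerized Su--Schrieffer--Heeger and Kitaev chains are flat and topologically non-trivial.

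For translation invariant systems, nothing of this kind happens in higher dimensions. Building on \cite{CMST,DR}, Read \cite{Read} showed that in all ten symmetry classes a band spanned by compactly supported Wannier-type functions has trivial strong invariant when $d\geq2$. This applies in particular to the range of a periodic strictly local projector. His proof rests on the algebraic $K$-theory of Laurent polynomial rings, and so it needs the translation symmetry. See also \cite{BK}.

Strong invariants, however, are precisely the ones which survive disorder. Sathe, Harper and Roy \cite{SHR} anticipated that strictly local projectors are topologically trivial without translation invariance as well. They proved that the Chern markers vanish if the range of $P$ has a compactly supported orthogonal basis. In dimension two, the vanishing of the Chern number is due to Sathe and Roy \cite{SR}, and it is related to the theorem of Kapustin and Fidkowski \cite{KF} on commuting projector Hamiltonians. These works concern Chern numbers. To our knowledge the question has remained open for the $\Z/2$-invariants and winding numbers, for instance for the three-dimensional strong topological insulator.

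We answer it in all cases, and include spatial symmetries. The results are collected in the next theorem, whose terms are defined in Sections 2 and 6.

\begin{thm}\label{thm:main}
Let $h_0,h_1$ be flat Hamiltonians of finite range on the same system, with the same symmetries.
\begin{enumerate}
\item Suppose that the sites lie in $\R^d$ with $d\geq2$ and that the symmetries act on-site. Then there are an on-site flat Hamiltonian $h'$ on an auxiliary system and a norm-continuous path $(w_t)_{t\in[0,1]}$ of local unitaries commuting with the symmetries, such that
\[
w_0=1,\qquad w_1^*(h_1\oplus h')w_1=h_0\oplus h'.
\]
In particular, $h_0$ and $h_1$ have the same strong invariant.
\item Suppose that the symmetries cover a finite group $G$ of orthogonal transformations, and that the sites lie near the support $X$ of a $G$-fan. Let $W\subseteq X$ be the union of the origin and the rays of the fan. Then, after adding an on-site flat Hamiltonian, $h_1$ can be deformed through gapped symmetric Hamiltonians to one which agrees with $h_0$ outside a bounded neighbourhood of $W$.
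\item In the setting of Assertion 2, an element of the group $\Ph(X)$ of stable phases is represented by a pair of flat Hamiltonians of finite range if and only if it lies in the image of $\Ph(W)\to\Ph(X)$.
\end{enumerate}
\end{thm}

The sites may form any locally finite set, and the number of orbitals per site need not be bounded. In the language of higher order phases, Assertion 3 allows phases built from symmetric arrangements of one-dimensional chains, such as those with corner modes, and excludes all others.

The idea of the proof is to regard a Hamiltonian as one more Clifford generator, following Atiyah--Bott--Shapiro \cite{ABS}, Karoubi \cite{Kar} and Kitaev \cite{Kit}. If $D$ is the algebra of symmetries, then a flat Hamiltonian extends a $D$-module to a module over a larger algebra $D'$. Two extensions of one module are compared by $K_0$ for $D'$ and by $K_1$ for $D$. When the Hamiltonians have finite range, this comparison takes place in \emph{algebraic} $K$-theory, before any norm completion. There each direction of space lowers the degree by one. We arrive at $K_{-d}(D')$ and $K_{1-d}(D)$, which vanish for $d\geq2$ because the algebras are semisimple.

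The shift of degree is the theorem of Pedersen \cite{Ped} and Pedersen--Weibel \cite{PW}. We need it for bounded operators and with a finite group action, and we include the proof, which follows theirs. The filtration by cones in Assertions 2 and 3 is the one used in real space constructions of crystalline phases \cite{SXG}.

We stress one limitation. Read's hypothesis also covers a single flat band among dispersive ones, whose projector need not be strictly local. We make no claim about that situation in the absence of periodicity.

\subsection{Organization of the article}
Section 2 fixes the language of systems and symmetries. In Section 3 we compute the algebraic $K$-theory of operators of finite range on Euclidean spaces and on fans. Section 4 converts this computation into a statement about involutions, and Section 5 deduces the first two assertions of Theorem \ref{thm:main}. In Section 6 we pass to topological $K$-theory and prove the third.

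\section{Background on systems, symmetries and Hamiltonians}
\begin{notn}
All Hilbert spaces and algebras are real. A complex structure is treated as one of the symmetries. The group $G$ is finite and acts orthogonally on $\R^N$. We write $N_r(Z)$ for the closed $r$-neighbourhood of $Z\subseteq\R^N$, so that $N_r(\emptyset)=\emptyset$.
\end{notn}

\begin{defi}
A \emph{$G$-algebra} is a finite-dimensional real $C^*$-algebra $S=\bigoplus_{g\in G}S_g$ such that $S_gS_h\subseteq S_{gh}$, $S_g^*=S_{g^{-1}}$, and each $S_g$ contains a unitary. For a subgroup $H$ we put $S_H=\bigoplus_{h\in H}S_h$, which is an $H$-algebra.

A \emph{symmetry algebra} is a $G$-algebra $D$ with an involutive $*$-automorphism $\alpha$ preserving each $D_g$.
\end{defi}

\begin{example}\label{ex:ten}
Let $G$ be trivial. For each Altland--Zirnbauer class, let $D$ be generated by $i$ and by whichever of time reversal, particle-hole conjugation and the chiral operator are present. Let $\alpha$ fix the first two generators and change the sign of the last two. The ten classes arise in this way; see \cite{Kit,FM}. For a general $G$, one takes $D_g$ to be the span of the symmetries which move space by $g$. These may be unitary or antiunitary, and may commute or anticommute with the Hamiltonian.
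\end{example}

\begin{defi}
Let $S$ be a $G$-algebra and let $Z\subseteq\R^N$ be $G$-invariant.
\begin{enumerate}
\item An \emph{$S$-system near $Z$} is a Hilbert space $E=\bigoplus_{x\in\R^N}E_x$ with a unital $*$-representation of $S$ such that $S_gE_x\subseteq E_{gx}$. We require that each $E_x$ be finite-dimensional, and that the set of \emph{sites} $\{x\mid E_x\neq0\}$ be locally finite and contained in some $N_r(Z)$.
\item A bounded operator $T$ between systems has \emph{finite range} if there is an $R$ such that $T_{xy}=0$ whenever $|x-y|>R$. It is \emph{on-site} if one can take $R=0$. It is \emph{supported near} $Z'$ if $T=\chi T\chi$ for some $r$, where $\chi$ denotes the projection onto the sites in $N_r(Z')$.
\item The \emph{Roe algebra} $C^*(E)$ is the norm closure of the operators of finite range on $E$. Its elements are called \emph{local}. The operators of finite range supported near $Z'$ span a closed ideal $C^*(E;Z')$.
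\item A \emph{Hamiltonian} on a $D$-system $E$ is an invertible self-adjoint $h\in C^*(E)$ such that
\begin{equation}\label{eq:sym}
ha=\alpha(a)h\qquad\text{for all }a\in D.
\end{equation}
It is \emph{flat} if $h^2=1$.
\end{enumerate}
\end{defi}

Invertibility expresses the spectral gap at the Fermi energy. This is the usual description of disordered insulators by Roe algebras \cite{Kub,EM}.

\begin{defi}
A \emph{$G$-fan} is a finite $G$-invariant set of closed simplicial cones in $\R^N$ with apex $0$. It is required to be closed under taking faces, any two of its cones must meet in a common face, and the stabilizer $G_\sigma$ of a cone $\sigma$ must fix $\sigma$ pointwise. We write $X$ for the union of all cones, $X^m$ for the union of those of dimension at most $m$, and $W=X^1$.
\end{defi}

Every $G$ admits a fan with $X=\R^N$: take the cone on the barycentric subdivision of the boundary of an invariant polytope containing $0$ in its interior.

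\section{The algebraic $K$-theory of operators of finite range}
\begin{defi}
Let $\A_S(Z)$ be the additive category of $S$-systems near $Z$ and $S$-linear operators of finite range. For an invariant subset $Z'\subseteq Z$, let $\A_S(Z,Z')$ be its quotient by the morphisms supported near $Z'$. We denote their non-connective algebraic $K$-theory spectra by $\K_S(Z)$ and $\K_S(Z,Z')$.
\end{defi}

We use the following standard facts about an additive category $\mathcal B$; see \cite{PW} and \cite[Chapters III and IV]{Wei}. The group $\pi_0\K(\mathcal B)$ is the Grothendieck group of the idempotent completion of $\mathcal B$. The group $\pi_1\K(\mathcal B)$ is the colimit, under stabilization, of the abelianizations of the automorphism groups of objects. If there is an additive endofunctor $T$ with $T\cong\mathrm{id}\oplus T$, then $\K(\mathcal B)\simeq0$. Finally, the $K$-theory spectrum of a semisimple ring is connective.

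\subsection{Formal properties}
We call a subset of $\R^N$ \emph{conical} if it is a finite union of closed polyhedral cones with apex $0$. For conical sets $A,B$ and each $r$, there is an $r'$ such that
\begin{equation}\label{eq:exc}
N_r(A)\cap N_r(B)\subseteq N_{r'}(A\cap B).
\end{equation}
Indeed, for two polyhedral cones the distance to the intersection is bounded by a constant times the sum of the distances to the two cones.

\begin{lem}\label{lem:formal}
All subsets below are $G$-invariant.
\begin{enumerate}
\item For $Z'\subseteq Z$ there is a fiber sequence $\K_S(Z')\to\K_S(Z)\to\K_S(Z,Z')$.
\item If $A$ and $B$ are conical, then $\K_S(A,A\cap B)\simeq\K_S(A\cup B,B)$.
\item Suppose that $Z+v\subseteq Z$ for a $G$-fixed vector $v$, and that some linear functional is positive on $v$ and non-negative on $Z$. Then $\K_S(Z)\simeq0$.
\item $\K_S(\{0\})\simeq\K(S)$, and this spectrum is connective.
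\end{enumerate}
\end{lem}
\begin{proof}
For Assertion 1, split an object into its sites in $N_r(Z')$ and the remaining ones. These splittings are $S$-linear. Every morphism to or from an object of $\A_S(Z')$ factors through the first summand for large $r$. Thus they form a Karoubi filtration of $\A_S(Z)$ by $\A_S(Z')$, with quotient $\A_S(Z,Z')$. Such a filtration induces a fiber sequence of non-connective $K$-theory spectra by \cite{CP}.

For Assertion 2, the inclusion gives a functor between the quotient categories. It is essentially surjective because the sites near $B$ can be discarded. It is full, and it is faithful by \eqref{eq:exc}.

For Assertion 3, let $T(E)=\bigoplus_{n\geq0}(E+nv)$ be the sum of the translates of $E$. The functional shows that a bounded set meets the sites of only finitely many summands. Hence $T(E)$ is an object of $\A_S(Z)$. The operator $T(f)$ has the same norm and range as $f$. Translation by $v$ is an $S$-linear operator of finite range, and it gives a natural isomorphism $T\cong\mathrm{id}\oplus T$.

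For Assertion 4, an object near $\{0\}$ is finite-dimensional and all operators on it have finite range. Every finitely generated $S$-module has an invariant inner product and can be placed at the origin. So $\A_S(\{0\})$ is equivalent to the category of finitely generated modules over the semisimple ring $S$.
\end{proof}

\subsection{Euclidean spaces and fans}
\begin{prop}\label{prop:eucl}
If $G$ is trivial, then $\K_S(\R^d)\simeq\Sigma^d\K(S)$.
\end{prop}
\begin{proof}
Write $\R^d=A\cup B$, where $A$ and $B$ are closed half-spaces meeting in $\R^{d-1}$. By Lemma \ref{lem:formal}.3, $\K_S(A)\simeq0\simeq\K_S(B)$. Therefore
\[
\K_S(\R^d)\simeq\K_S(\R^d,B)\simeq\K_S(A,\R^{d-1})\simeq\Sigma\K_S(\R^{d-1}).
\]
The same argument applies to each coordinate subspace, and the induction ends with Lemma \ref{lem:formal}.4.
\end{proof}

\begin{prop}\label{prop:fan}
For a $G$-fan and $m\geq1$ we have
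\[
\K_S(X^m,X^{m-1})\simeq\bigoplus_{\sigma}\Sigma^m\K(S_{G_\sigma}),
\]
where $\sigma$ runs over representatives of the $G$-orbits of $m$-dimensional cones.
\end{prop}
\begin{proof}
Let $E$ be an object near $X^m$. Two distinct $m$-dimensional cones meet inside $X^{m-1}$. By \eqref{eq:exc}, we can therefore discard the sites in a bounded neighbourhood of $X^{m-1}$ so that the remaining sites fall into disjoint sets, one near each $m$-dimensional cone. The group $G$ permutes these sets as it permutes the cones. Again by \eqref{eq:exc}, the components of a morphism between different sets are supported near $X^{m-1}$.

Since each $S_g$ contains a unitary, the part of $E$ over the orbit of $\sigma$ is induced from the $S_{G_\sigma}$-system near $\sigma$. Likewise, an $S$-linear operator preserving the sets is induced from its component near $\sigma$. Finally, $\sigma\cap X^{m-1}=\partial\sigma$. Induction thus gives an equivalence of additive categories
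\[
\prod_\sigma\A_{S_{G_\sigma}}(\sigma,\partial\sigma)\xrightarrow{\ \simeq\ }\A_S(X^m,X^{m-1}).
\]

It remains to show that $\K_S(\sigma,\partial\sigma)\simeq\Sigma^m\K(S)$ when the whole group fixes $\sigma$ pointwise. Let $v_1,\dots,v_m$ be linearly independent generators of $\sigma$. Let $\tau$ be the facet spanned by $v_1,\dots,v_{m-1}$, and let $B$ be the union of the other facets, which is empty if $m=1$. Both $\sigma$ and $B$ satisfy the hypothesis of Lemma \ref{lem:formal}.3 with $v=v_m$. Moreover $\partial\sigma=\tau\cup B$ and $\tau\cap B=\partial\tau$, with the convention $\partial\{0\}=\emptyset$. Hence
\[
\K_S(\sigma,\partial\sigma)\simeq\Sigma\K_S(\partial\sigma)\simeq\Sigma\K_S(\partial\sigma,B)\simeq\Sigma\K_S(\tau,\partial\tau),
\]
and we conclude by induction on $m$.
\end{proof}

\begin{cor}\label{cor:vanish}
For every $G$-algebra $S$, we have $\pi_0\K_S(X,Z)=\pi_1\K_S(X,Z)=0$ in the following two cases.
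\begin{enumerate}
\item $G$ is trivial, $X=\R^d$ with $d\geq2$, and $Z=\emptyset$.
\item $X$ is the support of a $G$-fan and $Z=W$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case the spectrum is $\Sigma^d\K(S)$. In the second it has a finite filtration whose layers are the spectra of Proposition \ref{prop:fan} with $m\geq2$. All algebras $S_H$ are semisimple. So in both cases the homotopy groups vanish in degrees below $2$.
\end{proof}

\section{Flat Hamiltonians as modules}
\begin{defi}
For a symmetry algebra $(D,\alpha)$, let $D'=D\rtimes_\alpha\Z/2$. It is generated by $D$ and a self-adjoint unitary $\varepsilon$ with $\varepsilon a=\alpha(a)\varepsilon$. It is a $G$-algebra with $D'_g=D_g\oplus D_g\varepsilon$.

For a $D$-system $E$, let $E^\alpha$ be $E$ with the action twisted by $\alpha$. Let $\Ind E$ be the $D'$-system $E\oplus E^\alpha$ on which $\varepsilon$ exchanges the summands.
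\end{defi}

A $D'$-system is the same thing as a $D$-system with an on-site flat Hamiltonian, namely $\varepsilon$. The next lemma shows that every flat Hamiltonian of finite range is a direct summand of one of these. Self-adjointness plays no role in this section.

\begin{lem}\label{lem:summand}
Let $h$ be an operator of finite range on a $D$-system $E$ which satisfies $h^2=1$ and \eqref{eq:sym}. Define
\[
j\colon E\to\Ind E,\quad j(\xi)=\tfrac1{\sqrt2}(\xi,h\xi),\qquad\quad
q\colon\Ind E\to E,\quad q(\xi,\eta)=\tfrac1{\sqrt2}(\xi+h\eta).
\]
Then $j$ and $q$ are $D$-linear and of finite range, and
\[
qj=1,\qquad jh=\varepsilon j,\qquad hq=q\varepsilon.
\]
In particular, $jq$ is an idempotent endomorphism of $\Ind E$ in $\A_{D'}$.
\end{lem}
\begin{proof}
For $a\in D$ we have $(a\xi,ha\xi)=(a\xi,\alpha(a)h\xi)$ and $a\xi+h\alpha(a)\eta=a(\xi+h\eta)$. This is $D$-linearity. The three identities follow from $h^2=1$.
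\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\pi_0\K_{D'}(X,Z)=0$ and $\pi_1\K_D(X,Z)=0$. Let $h_0,h_1$ be involutions of finite range on a $D$-system $E$ near $X$, both satisfying \eqref{eq:sym}. Then there are a $D'$-system $F$ near $X$ and $D$-linear operators $n_1,\dots,n_k$ of finite range on $E\oplus F$, with $n_i^2=0$, such that for $g=(1+n_1)\cdots(1+n_k)$ the operator
\[
g\,(h_0\oplus\varepsilon)-(h_1\oplus\varepsilon)\,g
\]
is supported near $Z$.
\end{prop}
\begin{proof}
We first use the hypothesis on $\pi_0$. Let $j_i,q_i$ be the operators which Lemma \ref{lem:summand} attaches to $h_i$. The objects $(\Ind E,j_iq_i)$, for $i=0,1$, have the same class in the Grothendieck group of the idempotent completion of $\A_{D'}(X,Z)$. So they become isomorphic after adding a third object. After adding its complement, we may take this object to be a $D'$-system $F_1$.

Let $\varphi$ and $\psi$ be $D'$-linear operators of finite range on $\Ind E\oplus F_1$ which represent the isomorphism and its inverse. Put
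\[
g_1=(q_1\oplus1)\,\varphi\,(j_0\oplus1).
\]
This is an automorphism of $E\oplus F_1$ in $\A_D(X,Z)$, with inverse $(q_0\oplus1)\psi(j_1\oplus1)$. Since $\varphi$ commutes with $\varepsilon$, Lemma \ref{lem:summand} gives
\begin{equation}\label{eq:inter}
g_1(h_0\oplus\varepsilon)=(h_1\oplus\varepsilon)g_1.
\end{equation}

We now use the hypothesis on $\pi_1$. There is a $D$-system $A$ such that $g_1\oplus1_A$ is a product of commutators in the automorphism group of $B=E\oplus F_1\oplus A$, formed in $\A_D(X,Z)$. For automorphisms $a,b$ of $B$ we have
\[
\begin{pmatrix}aba^{-1}b^{-1}&0\\0&1\end{pmatrix}
=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}
\begin{pmatrix}(ba)^{-1}&0\\0&ba\end{pmatrix}.
\]
By Whitehead's lemma, each factor on the right is a product of block triangular matrices with diagonal entries $1$. Hence, in $\A_D(X,Z)$, the automorphism $g_1\oplus1_A\oplus1_B$ of $B\oplus B$ is such a product.

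Lift the off-diagonal block of each factor to a $D$-linear operator of finite range. This gives operators $n_i$ on $B\oplus B$ with $n_i^2=0$. Set $F=F_1\oplus\Ind(A\oplus B)$. As $D$-systems,
\[
E\oplus F=B\oplus B\oplus(A\oplus B)^\alpha,
\]
and we extend the $n_i$ by zero on the last summand. Then $g-(g_1\oplus1)$ is supported near $Z$. The claim now follows from \eqref{eq:inter}.
\end{proof}

\section{Applications: the no-go theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}, Assertions 1 and 2]
Let $Z=\emptyset$ for Assertion 1 and $Z=W$ for Assertion 2. By Corollary \ref{cor:vanish}, applied to $D$ and $D'$, Proposition \ref{prop:key} applies. Let $h'=\varepsilon$ on $F$, and write $k_i=h_i\oplus h'$. The operators
\[
g_t=(1+tn_1)\cdots(1+tn_k),\qquad t\in[0,1],
\]
commute with $D$, and both they and their inverses have finite range. Since $D$ acts by a $*$-representation, $g_t^*$ commutes with $D$ too. Thus
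\[
w_t=g_t(g_t^*g_t)^{-1/2}
\]
is a norm-continuous path of unitaries in $C^*(E\oplus F)$. It commutes with $D$ and starts at $1$.

In the quotient of $C^*(E\oplus F)$ by $C^*(E\oplus F;Z)$ we have $gk_0=k_1g$. Taking adjoints shows that $g^*g$ commutes with $k_0$ there, and hence $w_1k_0=k_1w_1$. Therefore
\begin{equation}\label{eq:ideal}
y:=w_1^*k_1w_1-k_0\in C^*(E\oplus F;Z).
\end{equation}
If $Z=\emptyset$, then $y=0$, which proves Assertion 1.

If $Z=W$, let $\chi$ be the projection onto the sites in $N_r(W)$. It commutes with $D$, and $\|y-\chi y\chi\|<1$ for large $r$. The path $w_t^*k_1w_t$ joins $k_1$ to the flat Hamiltonian $k_0+y$. The straight segment from $k_0+y$ to $k_0+\chi y\chi$ consists of invertible operators, and so of Hamiltonians. Its end point agrees with $k_0$ outside $N_r(W)$. This proves Assertion 2.
\end{proof}

\begin{cor}\label{cor:spectrum}
Let $H$ be a Hamiltonian of finite range on a system in $\R^d$, $d\geq2$, in any Altland--Zirnbauer class. If $H$ has finite spectrum, then its strong invariant relative to any on-site Hamiltonian is zero. In the classes $\mathrm A$, $\mathrm{AI}$ and $\mathrm{AII}$, the same holds for each eigenprojection of $H$ separately.
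\end{cor}
\begin{proof}
The operator $\operatorname{sign}(H)$ is a polynomial in $H$, so it is a flat Hamiltonian of finite range. It is joined to $H$ by a straight segment of Hamiltonians. Now apply Theorem \ref{thm:main}.1. In the three classes named, $\alpha$ is the identity. The argument then applies to $1-2P$ for every eigenprojection $P$.
\end{proof}

\begin{rem}
The hypotheses can be varied in two ways.
\begin{enumerate}
\item Proposition \ref{prop:key} does not assume self-adjointness. So for $d\geq2$, any two symmetric involutions of finite range are stably joined by a path of such involutions. This covers non-Hermitian flat models and oblique projectors of finite range.
\item Suppose that the sites lie in a metric space $M$ with a proper Lipschitz map $f\colon M\to\R^d$. Moving each site $x$ to $f(x)$ preserves finite range, so for $d\geq2$ the strong invariant computed through $f$ vanishes. An example is the inverse of the exponential map of a complete simply connected manifold of non-positive curvature. This covers hyperbolic lattices.
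\end{enumerate}
\end{rem}

\begin{rem}
The proof uses the dimension only through $K_{-d}(D')=0$ and $K_{1-d}(D)=0$. For $d=1$ the second group is $K_0(D)$, which accounts for the edge modes of dimerized chains. After norm completion the negative $K$-groups become the periodic ones of topological $K$-theory, and these do not vanish. This is why the argument sees the difference between finite range and rapid decay.
\end{rem}

\section{Connections with the topological classification}
It remains to determine the phases which do have flat representatives of finite range.

\subsection{Recapitulation of the group of phases}
The norm completion of $\A_S(Z,Z')$ is a real $C^*$-category $\mathcal C_S(Z,Z')$. Let $\Ph_n(Z,Z')$ be Karoubi's relative topological $K$-groups of the restriction functor from $\mathcal C_{D'}(Z,Z')$ to $\mathcal C_D(Z,Z')$, after idempotent completion. Write $\Ph_n(Z)=\Ph_n(Z,\emptyset)$ and $\Ph(Z)=\Ph_0(Z)$. We use the following standard properties; see \cite[Chapters II and III]{Kar}, \cite{vD} and \cite{Kub}.
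\begin{enumerate}
\item[(P1)] Every element of $\Ph(Z)$ is the class $[H_0,H_1]$ of a pair of Hamiltonians on a $D$-system near $Z$. The class is additive under direct sums and invariant under homotopy, and $[H,H]=0$. In $\Ph_0(Z,Z')$ it depends only on the images of $H_0,H_1$ modulo $C^*(E;Z')$.
\item[(P2)] There is a long exact sequence
\[
\cdots\to K_{n+1}(\mathcal C_{D'})\to K_{n+1}(\mathcal C_D)\to\Ph_n\to K_n(\mathcal C_{D'})\to K_n(\mathcal C_D)\to\cdots.
\]
\item[(P3)] Each pair $Z'\subseteq Z$ has a long exact sequence relating $\Ph_*(Z')$, $\Ph_*(Z)$ and $\Ph_*(Z,Z')$. The boundary map $\Ph_0(Z,\{0\})\to\Ph_{-1}(\{0\})$ is the edge index. If a pair lifts to self-adjoint symmetric operators $h_0,h_1$ with $h_0^2=1$ and with $1-h_1^2$ a projection of finite rank, then its edge index is the class of the $D$-module $\ker h_1$, up to a universal sign.
\end{enumerate}
For trivial $G$, the group $\Ph(\R^d)$ is the entry of Kitaev's periodic table, and $[H_0,H_1]$ is the relative strong invariant \cite{Kub,EM}.

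For a subgroup $H\subseteq G$, define the group of Clifford module quotients
\[
\Lambda(H)=\operatorname{coker}\bigl(K_0(D'_H)\to K_0(D_H)\bigr).
\]
Every element of $\Lambda(H)$ is the class of a module, because $[M^\alpha]=-[M]$. Topological $K_{-1}$ vanishes for $\R$, $\mathbb C$ and $\mathbb H$. By (P2), $\Lambda(H)$ is therefore the group $\Ph_{-1}(\{0\})$ for the symmetry algebra $D_H$.

\begin{lem}\label{lem:wires}
There is an exact sequence
\[
\Ph(\{0\})\longrightarrow\Ph(W)\xrightarrow{\ e\ }\bigoplus_\rho\Lambda(G_\rho)\xrightarrow{\ \mathrm{ind}\ }\Lambda(G),
\]
where $\rho$ runs over representatives of the orbits of rays, and $e$ records the edge index along each of them.
\end{lem}
\begin{proof}
The equivalence in the proof of Proposition \ref{prop:fan} and the functor $T$ of Lemma \ref{lem:formal}.3 extend to the norm completions. The equivalence identifies $\Ph_0(W,\{0\})$ with the sum of the groups $\Ph_0(\rho,\{0\})$ for the algebras $D_{G_\rho}$. The functor $T$ shows that $\Ph_*(\rho)=0$, so the edge index identifies each summand with $\Lambda(G_\rho)$. Now take the sequence (P3) of the pair $(W,\{0\})$. Its boundary map is induction, because (P3) is natural for the induction functors from $D_{G_\rho}$-systems near $\rho$ to $D$-systems near $W$.
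\end{proof}

\subsection{Phases with a flat representative}
\begin{prop}\label{prop:dimer}
Every element of $\Ph(W)$ is represented by a pair of flat Hamiltonians of finite range.
\end{prop}
\begin{proof}
Let $x\in\Ph(W)$, and choose $D_{G_\rho}$-modules $M_\rho$ representing $e(x)$. Let $M$ be the sum of the induced $D$-modules. By Lemma \ref{lem:wires} its class in $\Lambda(G)$ is zero. Hence there are finite-dimensional $D'$-modules $N_1,N_2$ and an isometric isomorphism of $D$-modules
\begin{equation}\label{eq:cap}
M\oplus N_1\cong N_2.
\end{equation}

For $n\geq1$, let $M(n)$ be the $D$-system obtained by placing $M_\rho$ at the point of $\rho$ at distance $n$ from the origin, for each $\rho$, and inducing. It is a copy of $M$. Place $N_1$ at the origin, and put
\[
E=N_1\oplus\bigoplus_{n\geq1}\bigl(M(n)\oplus M(n)^\alpha\bigr).
\]
Let $h_0$ act by $\varepsilon$ on $N_1$ and exchange $M(n)$ with $M(n)^\alpha$ for every $n$. Let $h_1$ exchange $M(n)^\alpha$ with $M(n+1)$ for every $n$, and act on $M(1)\oplus N_1$ by the operator which corresponds to $\varepsilon$ under \eqref{eq:cap}. Both are flat Hamiltonians of finite range.

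To compute the edge index along $\rho$, restrict to the chain on $\rho$ and drop the part of $h_1$ which acts on $M(1)\oplus N_1$. Then $h_0$ is still an involution, while $h_1$ has kernel $M_\rho$. By (P3), $e[h_0,h_1]=\pm e(x)$, and we obtain the plus sign by exchanging $h_0$ and $h_1$ if necessary.

By exactness, $x-[h_0,h_1]$ comes from $\Ph(\{0\})$. An element of that group is given by two Hamiltonians on a finite-dimensional system. Their signs are flat and of finite range, and adding them to $h_0$ and $h_1$ gives the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Assertion 3]
Let $h_0,h_1$ be flat Hamiltonians of finite range on a system near $X$. By \eqref{eq:ideal} and (P1), the class $[h_0,h_1]$ maps to zero in $\Ph_0(X,W)$. By (P3) it comes from $\Ph(W)$. The converse is Proposition \ref{prop:dimer}.
\end{proof}

\end{document}
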